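\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Group}{\textsc{Group}}

\title{Deterministic dynamic $k$-center clustering without lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-center problem asks for $k$ centers that minimize the largest distance from a data point to its nearest center. Under insertions and deletions, fast $(2+\eps)$-approximation algorithms are known if the updates do not depend on the algorithm's output, if the dimension is low, or if each point announces its lifetime when it arrives. In general metrics, without any such assumption, no deterministic algorithm with update time $\mathrm{poly}(k,\log n)$ attains a constant ratio. We show that Euclidean data need none of these assumptions. For every fixed $\eps>0$, we give a \emph{deterministic, fully dynamic} $(2+\eps)$-approximation algorithm in $\R^D$ with worst-case update time $D\cdot\mathrm{poly}(k,\log n)\cdot\log\Delta$, where $\Delta$ is the aspect ratio. The centers can be required to be active points, and the algorithm then also gives a deterministic $(4+\eps)$-approximation in $\ell_1$ and in every metric of negative type. The degree of the polynomial depends on $\eps$. With randomization, and centers chosen in the ambient space, we obtain ratio $2+\eps$ against an adaptive adversary with a polynomial of fixed degree, in every finite metric space.
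\end{abstract}

\section{Introduction}

In $k$-center clustering, a set of points is summarized by $k$ centers so that every point is as close as possible to one of them. Two classical greedy algorithms achieve ratio $2$ \cite{gonzalez,hs}. Even in Euclidean space, a ratio below $1.822$ is NP-hard \cite{fg}, and to our knowledge no constant ratio below $2$ is known in polynomial time.

When points are inserted and deleted, the goal is to retain this ratio while spending, on each update, time polynomial in $k$ and polylogarithmic in the number $n$ of active points. Ratio $2+\eps$ has been reached in three situations. Randomized algorithms reach it against an \emph{oblivious} adversary, whose updates are fixed in advance \cite{chan,bateni}. Deterministic algorithms reach it in \emph{low dimension}, with update time exponential in the doubling dimension \cite{goranci,ppp}. Recently, Moretti, Pellizzoni, Pietracaprina and Pucci \cite{lifetimes} reached it deterministically in the setting \emph{with lifetimes}, where the deletion time of each point is revealed on arrival.

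None of these covers high-dimensional data whose deletions are unannounced and may depend on earlier answers. For general metrics there is an obstruction: Bateni et al.\ \cite{bateni} proved that no fast deterministic algorithm has a constant ratio. Lifetimes offer one way around this lower bound. It is natural to ask whether they are needed when the data are vectors. For high-dimensional Euclidean space, we know of no earlier deterministic algorithm with constant ratio and such update time. The best ratio we know of for randomized algorithms against an adaptive adversary is $4+\eps$ \cite{banihashem}.

\paragraph{Our contribution}
We show that, in Euclidean space of any dimension, ratio $2+\eps$ requires neither lifetimes nor randomness. For the fully dynamic setting, we give:
\begin{itemize}
\item a deterministic $(2+\eps)$-approximation algorithm in $\R^D$, with centers in $\R^D$ and worst-case update and query time $(k/\eps)^{O(1/\eps^4)}D\log^4 n\log\Delta$ (Theorems~\ref{thm:free-apx} and~\ref{thm:free-time});
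\item a deterministic $(2+\eps)$-approximation algorithm in $\R^D$ whose centers are active points, as in \cite{lifetimes}, with worst-case update and query time $(k\log n/\eps)^{O(1/\eps^{12})}D\log\Delta$ (Theorems~\ref{thm:act-apx} and~\ref{thm:act-time}). It needs only pairwise distances, and it yields ratio $4^{1/p}+\eps$ in $\ell_p$ for $1\le p\le2$ (Corollary~\ref{cor:neg});
\item a randomized $(2+\eps)$-approximation algorithm against an adaptive adversary in any finite metric space $\cM$, with centers in $\cM$ and worst-case update and query time $\widetilde O(k^3\log|\cM|/\eps)$ (Theorem~\ref{thm:rand}).\footnote{$\widetilde O$ hides factors polylogarithmic in $n$, $\Delta$, $1/\eps$, the number of updates and the inverse failure probability.}
\end{itemize}

The greedy algorithm is correct because each center it picks lies in an optimal ball. Once that point is deleted, the optimal balls may move away from it. With lifetimes one can pick a point that will not be deleted soon. We pick instead an approximate \emph{mode of a Gaussian kernel density estimate} of the uncovered points. We prove that such a mode stays close to an optimal ball until a substantial fraction of these points has been deleted, whichever points are deleted and whatever is inserted. It can also be found deterministically in near-linear time.

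\paragraph{Additional related work}
Constant ratios against adaptive adversaries in general metrics are obtained, with randomization, in \cite{gs}. Sliding windows are studied in \cite{css}, and known deletion times in \cite{pr,blank}.

We use several earlier ideas. Rebuilding a hierarchy of shrinking sets lazily, and in the background, follows \cite{overmars,bclp,gs}. Banihashem et al.\ \cite{banihashem} maintain the Euclidean diameter through a representative point that is robust to deletions. Our groups are a form of the resilient sets of robust statistics \cite{scv}. Lemma~\ref{lem:blocks} is the standard halving method for kernels \cite{cm,kl}. Lemma~\ref{lem:avg} is an instance of Maurey's sampling argument; see \cite{llm} for earlier work on approximating modes. Running independent copies and taking a union bound over the adversary's options, as in Section~\ref{sec:rand}, is a known technique \cite{cn}.

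\paragraph{Organization of the paper}
Section~\ref{sec:prelim} defines the problem and a rebuilding schedule shared by all our algorithms. Sections~\ref{sec:free} and~\ref{sec:act} present and analyze the deterministic algorithms, and Section~\ref{sec:rand} the randomized one. Section~\ref{sec:concl} concludes. The appendix discusses limitations and contains the remaining proofs.

\section{Preliminaries}\label{sec:prelim}

\paragraph{$k$-center}
Let $(\cM,d)$ be a metric space. For finite $X,C\subseteq\cM$, let $r_C(X)=\max_{x\in X}d(x,C)$, where $d(x,\emptyset)=\infty$. Let $r^*_k(X)$ be the minimum of $r_C(X)$ over all $C\subseteq\cM$ with $|C|\le k$. All our ratios are measured against $r_k^*(X)$. They therefore also hold against the optimum restricted to $C\subseteq X$, which can only be larger.

\paragraph{The fully dynamic setting}
Starting from the empty set, each update inserts or deletes one point. We write $X_t$ for the \emph{active set} after $t$ updates, and treat a reinserted point as a new one. A query at time $t$ must return at most $k$ centers for $X_t$. Nothing is known about future updates.

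The algorithm knows a bound $n\ge4$ on $|X_t|$. As in \cite{lifetimes}, it also knows bounds $d_{\min}$ and $d_{\max}$ on the distance between two active points, and we let $\Delta=\max\{2,d_{\max}/d_{\min}\}$. Arithmetic operations on reals, including exponentiation, have unit cost. If $|X_t|\le k$, a query returns $X_t$, so we assume $|X_t|>k$. Then $d_{\min}/2\le r_k^*(X_t)\le d_{\max}$.

\paragraph{Guesses}
Fix $\eps\in(0,1/2]$ and put $\alpha=\eps/6$. Let $\Gamma$ consist of the values $(1+\alpha)^id_{\min}/2$, $i\ge0$, up to the first one that is at least $d_{\max}$. Thus $|\Gamma|=O(\log\Delta/\eps)$. A guess $\gamma$ is \emph{feasible} at time $t$ if $\gamma\ge r^*_k(X_t)$. We keep one data structure per guess. On a query, it may or may not produce a solution, subject to two conditions:
\begin{description}
\item[Soundness.] Any solution produced has at most $k$ centers and radius at most $(2+2\alpha)\gamma$.
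\item[Completeness.] If $\gamma$ is feasible, a solution is produced.
\end{description}
The query returns the solution of the smallest guess that produces one. Its radius is at most $(2+2\alpha)(1+\alpha)r_k^*(X_t)\le(2+\eps)r_k^*(X_t)$.

From now on we consider one guess and rescale so that $\gamma=1$. When this guess is feasible, we fix at most $k$ closed unit balls covering $X_t$, and call them the \emph{optimal balls}.

\paragraph{The rebuilding schedule}
Let $L=\lceil\log_2n\rceil$, and let $\kappa\ge8$ be a parameter. For each level $1\le\ell\le L$ and each multiple $s$ of $w=2^\ell$ there is a \emph{job}. It starts after update $s$ and is executed in equal slices during the next $w$ updates. Jobs with $s\le0$ are empty. A query at time $t$ is regarded as a job of level $0$, with $w=1$ and $s=t$, executed at once. The \emph{parent} of a job of level $\ell<L$ is the last job of level $\ell+1$ completed by time $s$.

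The input of a job is its \emph{pool} $P\subseteq X_s$, which does not change while the job runs. A job of positive level outputs a \emph{residual} $R\subseteq P$ with $|R|\le\kappa w/4$. At level $L$ the pool is $X_s$. At lower levels it consists of the points of $X_s$ that belong to the parent's residual or were inserted after the parent started. A job may \emph{fail}. In that case its residual is empty, and all its descendants fail.

The \emph{current jobs} of a query are its ancestors $J_1,\dots,J_L$. We denote their pools and residuals by $P_\ell$ and $R_\ell$, and the pool of the query by $P_0$.

\begin{lemma}\label{lem:schedule}
Every pool of level $\ell$ has at most $\kappa2^\ell$ points. For a query at time $t$:
\begin{enumerate}
\item $|P_\ell\setminus X_t|<4\cdot2^\ell$ for each $1\le \ell\le L$;
\item every point of $X_t$ lies in $P_0$, or in $P_\ell\setminus R_\ell$ for some $1\le\ell\le L$.
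\end{enumerate}
Only $O(1)$ jobs per level need to be stored. If every job of level $\ell$ takes at most $\tau2^\ell$ steps, where $\tau\ge\kappa$, then every update takes $O(\tau L)$ steps per guess.
\end{lemma}

\section{A deterministic $(2+\eps)$-approximation algorithm}\label{sec:free}

In this section and the next, $\cM=\R^D$ with the Euclidean norm. Our basic object is a set of points that lie at almost the same distance from a center and do not lean in any direction. The definition depends on a precision $\theta\in(0,1)$.

\begin{definition}\label{def:group}
An \emph{$m$-group} is a nonempty finite set $G$, together with a center $c_G\in\R^D$, a radius $0\le\rho_G\le2$ and a partition into nonempty \emph{pieces}, that satisfies the two conditions below. We call $x\in G$ \emph{typical for} a vector $u$ if $|\ip{x-c_G}{u}|\le\theta\|u\|$.
\begin{enumerate}
\item Every $x\in G$ satisfies $\rho_G^2-\theta\le\|x-c_G\|^2\le\rho_G^2$.
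\item For every piece $S$ and every $u\in\R^D$, at most $|S|/m$ points of $S$ are not typical for $u$.
\end{enumerate}
\end{definition}

In particular, any set of more than $|G|/m$ points of $G$ contains a point typical for a given $u$. The next lemma says that every clusterable set contains a group whose relative size depends on neither $n$ nor $D$.

\begin{lemma}\label{lem:group}
For every integer $m\ge2k$ there are a number $\beta(m)=(m/\theta)^{-O(1/\theta^2)}\le1$ and a deterministic procedure $\Group(Q,m)$, defined for $|Q|\ge1/\beta(m)$, with the following properties.
\begin{enumerate}
\item It either rejects, or returns an $m$-group $G\subseteq Q$ with at least $\beta(m)|Q|$ pieces, each of size at most $1/\beta(m)$. The center $c_G$ is an average of $O(1/\theta^2)$ points of $Q$.
\item It does not reject if $k$ unit balls cover at least three quarters of $Q$.
\item It takes $(m/\theta)^{O(1/\theta^4)}D|Q|\log^3|Q|$ steps.
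\end{enumerate}
\end{lemma}

For the algorithm of this section, set $\theta=2\alpha$, $\beta=\beta(4k)$ and $\kappa=64/\beta$. Besides its residual, each job outputs a list $C$ of at most $k$ centers.

\paragraph{Update procedure}
An update advances the running job of every level by one slice. A job with pool $P$, whose parent has not failed, works as follows.
\begin{enumerate}
\item Copy the parent's list $C$ (at level $L$, let $C=\emptyset$). Let $U=\{x\in P: d(x,C)>2+2\alpha\}$.
\item While $|U|>\kappa w/4$, do the following. If $|C|=k$, or if $\Group(U,4k)$ rejects, fail. Otherwise, append the center $c_G$ of the returned group to $C$, and remove from $U$ all points within distance $2+2\alpha$ of $c_G$.
\item Output $C$ and the residual $R=U$.
\end{enumerate}

\paragraph{Query procedure}
If $J_1$ has not failed, take its list $C$. Scan $P_0$, and append to $C$ each point that is farther than $2+2\alpha$ from the current $C$. Give up as soon as $|C|>k$. If the scan ends, produce $C$.

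\subsection{Approximation}

We first prove Lemma~\ref{lem:group}. For $\lambda>0$ and a finite set $S$, define the Gaussian kernel density estimate
\[
f_S(y)=\frac1{|S|}\sum_{x\in S}e^{-\lambda\|x-y\|^2}.
\]
We need two auxiliary facts, proved in the appendix. The first splits a set into small blocks that all have nearly the same density. The second gives a short list of candidates for the mode.

\begin{lemma}\label{lem:blocks}
Let $\eta\in(0,1)$, let $b$ be the least power of two with $b\ge25/\eta^2$, and let $|Q|\ge b$ be a power of two. In $O(D|Q|\log^3|Q|/\eta^2)$ steps one can deterministically partition $Q$ into blocks of size $b$ such that $|f_S(y)-f_Q(y)|\le\eta$ for every block $S$ and every $y\in\R^D$.
\end{lemma}

\begin{lemma}\label{lem:avg}
For every $y\in\R^D$ and integer $h\ge1$, some average $c$ of $h$ points of $S$, with repetitions allowed, satisfies $f_S(c)\ge f_S(y)^{1+1/h}$.
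\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:group}]
Let $\lambda$ be the least positive integer such that
\begin{equation}\label{eq:lambda}
e^{\lambda\theta^2/2}\ge200\lambda m .
\end{equation}
Then $\lambda=O(\theta^{-2}\log(m/\theta))$, $\lambda\ge1/\theta$ and $e^{\lambda/2}\ge4k$. Put $\eta=e^{-3\lambda}/4$ and $h=\lceil6/\theta^2\rceil$. Take $b$ as in Lemma~\ref{lem:blocks}, and let $\beta(m)=1/(8\lambda b)$.

\emph{Choosing the center.}
Take any $Q'\subseteq Q$ whose size is a power of two larger than $|Q|/2$, and partition it into blocks by Lemma~\ref{lem:blocks}. Let $S_1$ be the first block. Among all averages of $h$ points of $S_1$, let $c$ maximize $f_{S_1}$, and put $g=f_{S_1}(c)$. Reject if $g<e^{-3\lambda}$.

Suppose that $k$ unit balls cover three quarters of $Q$. They cover at least half of $Q'$, so the center $o$ of one of them has $f_{Q'}(o)\ge e^{-\lambda}/(2k)\ge2e^{-3\lambda/2}$. Hence $f_{S_1}(o)\ge e^{-3\lambda/2}$, and Lemma~\ref{lem:avg} gives $g\ge e^{-3\lambda}$. This proves item~2.

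\emph{The center is an approximate mode of every block.}
Assume now that $g\ge e^{-3\lambda}$. By Lemma~\ref{lem:avg}, every $y$ satisfies
$f_{S_1}(y)\le g^{h/(h+1)}\le g\,e^{3\lambda/h}\le g\,e^{\lambda\theta^2/2}$.
For any block $S$ we have $|f_S-f_{S_1}|\le2\eta\le g/2$ everywhere. Therefore
\begin{equation}\label{eq:mode}
f_S(c)\ge g/2\ge e^{-3\lambda}/2,
\qquad
f_S(y)\le4e^{\lambda\theta^2/2}f_S(c)\quad\text{for all }y .
\end{equation}

\emph{No direction is heavy.}
Define a probability distribution on $S$ by $\omega(x)=e^{-\lambda\|x-c\|^2}/(bf_S(c))$. For a unit vector $u$,
\[
\frac{f_S(c+\theta u)}{f_S(c)}
=\sum_{x\in S}\omega(x)\,e^{2\lambda\theta\ip{x-c}{u}-\lambda\theta^2}
\ge e^{\lambda\theta^2}\,\omega\{x:\ip{x-c}{u}>\theta\}.
\]
Applying this to $u$ and $-u$, and using \eqref{eq:mode}, we get
\begin{equation}\label{eq:tail}
\omega\{x:|\ip{x-c}{u}|>\theta\}\le8e^{-\lambda\theta^2/2}.
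\end{equation}

\emph{Choosing the pieces.}
By \eqref{eq:mode}, the points of $S$ with $\|x-c\|^2>4$ have total weight at most $2e^{-\lambda}\le1/2$. So for some $j\in\{1,\dots,4\lambda\}$, the shell
\[
\{x\in S:(j-1)/\lambda\le\|x-c\|^2\le j/\lambda\}
\]
has weight at least $1/(8\lambda)$. Weights within a shell differ by a factor of at most $e$. By \eqref{eq:tail} and \eqref{eq:lambda}, for every unit vector $u$, the fraction of this shell's points with $|\ip{x-c}{u}|>\theta$ is at most
$e\cdot8\lambda\cdot8e^{-\lambda\theta^2/2}\le1/m$.

Choose such an index $j$ for each block, and let $j^*$ be the most frequent one. The pieces of $G$ are the $j^*$-th shells of the blocks that chose $j^*$. Set $c_G=c$ and $\rho_G^2=j^*/\lambda\le4$. Since $1/\lambda\le\theta$, this is an $m$-group. It has at least $|Q'|/(4\lambda b)\ge\beta(m)|Q|$ pieces, each of size at most $b$.

Finally, $b$ and $1/\eta$ are $(m/\theta)^{O(1/\theta^2)}$, and there are at most $b^h$ candidate averages. This gives item~3.
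\end{proof}

\begin{theorem}\label{thm:free-apx}
For every sequence of updates and every time $t$, the query procedure returns at most $k$ points of $\R^D$ whose radius is at most $(2+\eps)r_k^*(X_t)$.
\end{theorem}

\begin{proof}
If $J_1$ has not failed, neither has any other current job. Every point of $P_\ell\setminus R_\ell$ is then within $2+2\alpha$ of the list of $J_\ell$, and this list is inherited by the query. The final scan covers $P_0$. Soundness thus follows from Lemma~\ref{lem:schedule}.

For completeness, let the guess be feasible. Consider the iterations of Step~2 in $J_L,\dots,J_1$, in this order. We show by induction that none fails, and that the chosen centers can be matched to distinct optimal balls, so that each matched ball lies within distance $2+2\alpha$ of its center.

Consider an iteration at level $\ell$, and let $w=2^\ell$. The set $U$ has more than $16w/\beta$ points, of which fewer than $4w$ are inactive at time $t$. It is disjoint from all matched balls. Since $U$ contains an active point, some optimal ball is unmatched, and so $|C|<k$. The optimal balls cover at least three quarters of $U$, so $\Group$ returns a group $G$ with $|G|\ge16w$.

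At least three quarters of $G$ is active. Hence some optimal ball, with center $o$, contains more than $|G|/(4k)$ points of $G$. This ball meets $U$, so it is unmatched. It also contains a point $x\in G$ typical for $u=o-c_G$. Then
\[
\|u\|^2=\ip{o-x}{u}+\ip{x-c_G}{u}\le(1+\theta)\|u\|.
\]
So the whole ball is within $2+\theta=2+2\alpha$ of $c_G$, and we match it to $c_G$.

The points appended by the query are active and lie in no matched ball. They are pairwise more than $2$ apart, so they lie in distinct unmatched balls. The final list therefore has at most $k$ centers.
\end{proof}

\subsection{Running time and memory complexity}

\begin{theorem}\label{thm:free-time}
Each update and each query takes $(k/\eps)^{O(1/\eps^4)}D\log^4n\log\Delta$ steps in the worst case. The algorithm stores $O(n\log n\log\Delta/\eps)$ points.
\end{theorem}

\begin{proof}
A job compares at most $\kappa w$ points with at most $k$ centers. It makes at most $k$ calls to $\Group$, each on at most $\min\{\kappa w,n\}$ points. Since $\kappa=(k/\eps)^{O(1/\eps^2)}$, Lemma~\ref{lem:schedule} applies with $\tau=(k/\eps)^{O(1/\eps^4)}D\log^3n$. A query takes $O(\kappa kD)$ steps per guess. For each guess, $O(L)$ jobs are stored, each with $O(n)$ points. Multiplying by $|\Gamma|$ gives the claims.
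\end{proof}

\subsection{Comparison with related work}

Bateni et al.\ \cite[Theorem~3]{bateni} show that, in general metrics, a deterministic algorithm with amortized update time $f(k,n)$ has ratio $\Omega(\min\{k,\log n/(k\log f(k,2n))\})$. Their deterministic algorithm with $\widetilde O(k)$ update time has ratio $O(\min\{k,\log(n/k)/\log\log n\})$, and needs $n^{\Omega(1)}$ time to reach a constant ratio. Theorems~\ref{thm:free-apx} and~\ref{thm:free-time} show that the lower bound does not extend to Euclidean space, however large the dimension. The algorithms of \cite{goranci,ppp} have the same ratio as ours, but on general subsets of $\R^D$ their update time is exponential in $D$, while ours is linear.

\section{An algorithm with active centers}\label{sec:act}

The centers of Section~\ref{sec:free} are averages of points that may have been deleted. In \cite{lifetimes}, the centers must belong to $X_t$. We now meet this requirement without increasing the ratio. Throughout this section, $\theta=\alpha^2/2304$.

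Replacing a center by an arbitrary active member of its group would increase the radius by $\rho_G$. To avoid this, we also organize the \emph{covered} points into groups. For a group $G$ and a point $o$, let
\[
\Phi(G,o)=\|c_G-o\|^2+\rho_G^2 .
\]
We say that a group $F$ \emph{serves} a group $G$ if
\[
\|c_F-c_G\|^2+(\rho_F+\rho_G)^2\le(2+\alpha)^2 .
\]
As we will see, a typical point of $F$ then covers all typical points of $G$.

Each job splits most of its pool into \emph{coarse} groups, and selects \emph{fine} groups to serve them. A fine group must contain a point that is typical for many directions at once, so it needs a much larger value of $m$. It is found inside an unserved coarse group. It may be so small that it falls in an optimal ball that has already been used, which wastes a center. We therefore run $T$ copies of the data structure, and make their selections in nearly orthogonal directions. A given ball can then spoil only a few copies.

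The parameters are
\[
T=\lfloor2kL/\theta\rfloor+1,\qquad m=4T(k+1),\qquad \beta=\beta(m),
\]
\[
m'=\lceil16L/\beta\rceil+4k,\qquad\beta'=\beta(m'),\qquad\kappa=256/(\beta\beta').
\]
Coarse groups are $m$-groups and fine groups are $m'$-groups. Each copy has its own pools and residuals, and fails separately. It passes from parent to child a list $\cF$ of fine groups, and a list of \emph{directions} for each $F\in\cF$. At level $L$, the list $\cF$ starts empty.

\paragraph{Update procedure}
A job processes, one after another, the copies that have not failed. It keeps a single sequence $(G_1,F_1),(G_2,F_2),\dots$ of \emph{selections}, initially empty and shared by all copies. We write $v_j=c_{F_j}-c_{G_j}$. A copy with pool $P$ is processed as follows, and it fails if any call to $\Group$ rejects.
\begin{enumerate}
\item Let $U=P$. While $|U|\ge\kappa w/8$, extract a coarse group $\Group(U,m)$ and remove its points from $U$.
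\item While one of these coarse groups is served by no member of $\cF$, make the next selection, say the $j$-th. Let $G_j$ be such a group. Let $Q$ be the set of its points that are typical for $v_i$ and for $c_{G_j}-c_{G_i}$, for every $i<j$. Append $F_j=\Group(Q,m')$ to $\cF$. If now $|\cF|=k+1$, the copy fails.
\item For each coarse group $G$, choose an $F\in\cF$ that serves it, and add $c_G-c_F$ to the directions of $F$. The residual consists of $U$ and, for each $G$, the points of $G$ that are not typical for this vector.
\end{enumerate}

We record the sizes involved. A coarse group has at least $\beta\kappa w/8$ points, so Step~1 creates at most $8/\beta$ of them. A fine group thus accumulates at most $8L/\beta$ directions over all levels. A job makes at most $T(k+1)$ selections, so in Step~2
\[
|Q|\ge\bigl(1-2T(k+1)/m\bigr)|G_j|=|G_j|/2\ge16w/\beta' .
\]
Hence all calls to $\Group$ are well defined, all their inputs have at least $16w$ points, and each new fine group has at least $16w$ pieces. The residual has at most $\kappa w/8+\kappa w/m\le\kappa w/4$ points, as required.

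\paragraph{Query procedure}
The query tries each copy that has not failed in $J_1$. For every $F\in\cF$, it takes a piece of $F$ whose points are all active. Such a piece exists, because $F$ was created by a current job $J_\ell$ with at least $16\cdot2^\ell$ pieces, and fewer than $4\cdot2^\ell$ of its points have been deleted. Let $S_F$ be the list of points of this piece that are typical for all directions of $F$. By the choice of $m'$, it contains at least half of the piece.

For $\xi\in[0,1)$, let $p_F(\xi)$ be the element of $S_F$ with index $\lfloor\xi|S_F|\rfloor$, counting from $0$. As $\xi$ varies, the set $C=\{p_F(\xi):F\in\cF\}$ takes at most $k/\beta'$ values. For each of them, the query scans $P_0$ and appends each point farther than $2+2\alpha$ from the current $C$, giving up as soon as $|C|>k$. It produces the first set for which the scan ends.

\subsection{Approximation}

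\begin{lemma}\label{lem:geom}
Let $F$ be a fine group and $G$ a coarse group.
\begin{enumerate}
\item If $F$ serves $G$, and $p\in F$ and $z\in G$ are typical for $c_G-c_F$ in their respective groups, then $\|z-p\|\le2+2\alpha$.
\item If the unit ball around $o$ contains more than $|F|/m'$ points of $F$, then $\Phi(F,o)\le1+7\theta$. Moreover, every $p\in F$ typical for $o-c_F$ satisfies $\|p-o\|\le1+2\alpha$.
\item If $\Phi(F,o)\le1+7\theta$ and $F$ does not serve $G$, then $\Phi(G,o)\ge1+\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item~1, let $u=c_G-c_F$ and $y=(z-c_G)-(p-c_F)$. Then $\|u\|\le3$, $\|y\|\le\rho_F+\rho_G$ and $|\ip{u}{y}|\le6\theta$. So
\[
\|z-p\|^2=\|u+y\|^2\le(2+\alpha)^2+12\theta\le(2+2\alpha)^2 .
\]

For item~2, note that $\|o-c_F\|\le3$, since the ball meets $F$. For any $x\in F$ typical for $o-c_F$, expanding $\|(x-c_F)-(o-c_F)\|^2$ gives
\[
\Phi(F,o)-7\theta\le\|x-o\|^2\le\Phi(F,o)+6\theta .
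\]
One such $x$ lies in the ball, so $\Phi(F,o)\le1+7\theta$. Then all of them satisfy $\|x-o\|^2\le1+13\theta\le(1+2\alpha)^2$.

For item~3, apply the triangle inequality in $\R^{D+1}$ to the points $(c_F,\rho_F)$, $(o,0)$ and $(c_G,-\rho_G)$. This gives $2+\alpha<\sqrt{\Phi(F,o)}+\sqrt{\Phi(G,o)}$. The first root is at most $1+\alpha/2$, so the second exceeds $1+\alpha/2$.
\end{proof}

Call a selection $(G,F)$ \emph{bad for} $o$ if the unit ball around $o$ contains more than $|F|/m'$ points of $F$, and yet $\Phi(G,o)\ge1+\alpha$. The next lemma holds for all $o$ at once. This is why the algorithm needs no knowledge of the future.

\begin{lemma}\label{lem:bad}
For every job and every $o\in\R^D$, at most $2/\theta$ selections of the job are bad for $o$.
\end{lemma}

\begin{proof}
Since $F_j\subseteq G_j$, we have $\|v_j\|\le4$. Let $i<j$, and let $u$ be $v_i$ or $c_{G_j}-c_{G_i}$. Pick a point $x\in F_j$ that is typical for $u$ in $F_j$. By Step~2, it is also typical for $u$ in $G_j$. As $v_j=(x-c_{G_j})-(x-c_{F_j})$, we obtain
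\begin{equation}\label{eq:orth}
|\ip{v_j}{u}|\le2\theta\|u\| .
\end{equation}

Now let selection $j$ be bad for $o$, and put $y_j=o-c_{G_j}$. The ball around $o$ contains a point $x\in F_j$ that is typical for $y_j$ in $F_j$. Since $x\in G_j$, we have $\|y_j\|\le3$ and
\[
1\ge\|x-o\|^2\ge\Phi(G_j,o)-\theta-2\ip{x-c_{G_j}}{y_j}.
\]
Thus $\ip{x-c_{G_j}}{y_j}\ge(\alpha-\theta)/2$, and so $\ip{v_j}{y_j}\ge(\alpha-\theta)/2-3\theta$.

Suppose that there are $s\ge1$ bad selections, and let $i$ be the first one. For a later bad $j$, the vector $y_i-y_j=c_{G_j}-c_{G_i}$ has norm at most $6$. By \eqref{eq:orth}, every bad $j$, including $j=i$, satisfies
\[
\ip{v_j}{y_i}\ge(\alpha-\theta)/2-15\theta\ge\alpha/4 .
\]
Let $v$ be the sum of the vectors $v_j$ over the bad selections. Since $\|y_i\|\le3$, we get $\|v\|^2\ge s^2\alpha^2/144=16\theta s^2$. On the other hand, by \eqref{eq:orth} any two of these vectors have inner product at most $8\theta$, so $\|v\|^2\le16s+8\theta s^2$. Hence $s\le2/\theta$.
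\end{proof}

\begin{theorem}\label{thm:act-apx}
For every sequence of updates and every time $t$, the query procedure returns a set $C\subseteq X_t$ with $|C|\le k$ and $r_C(X_t)\le(2+\eps)r_k^*(X_t)$.
\end{theorem}

\begin{proof}
Consider a set produced by some copy. Its points are active, and it covers $P_0$ within distance $2+2\alpha$. Any other active point $z$ lies in some $P_\ell\setminus R_\ell$. It therefore belongs to a coarse group $G$ and is typical for $c_G-c_F$, where $F$ is the group chosen to serve $G$. The point $p_F(\xi)$ is typical for the same vector, so Lemma~\ref{lem:geom}(1) gives $\|z-p_F(\xi)\|\le2+2\alpha$. This proves soundness.

Let the guess be feasible. By Lemma~\ref{lem:bad}, the current jobs contain at most $2kL/\theta<T$ selections that are bad for the center of an optimal ball. Fix a copy that made none of them.

No call to $\Group$ made for this copy by a current job rejects, since its input has at least $16w$ points and fewer than $4w$ of them are inactive. For the same reason, three quarters of each fine group $F$ is active. So some optimal ball contains at least $3|F|/(4k)>|F|/m'$ points of $F$. Let $o_F$ be its center.

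We claim that the points $o_F$ are distinct. Suppose that $F$ entered $\cF$ before $F'$, and that $o_F=o_{F'}=o$. Let $(G',F')$ be the selection of $F'$. The group $F$ does not serve $G'$, so items~2 and~3 of Lemma~\ref{lem:geom} give $\Phi(G',o)\ge1+\alpha$. Then $(G',F')$ is bad for $o$, a contradiction. Consequently $|\cF|$ never reaches $k+1$, and the copy does not fail.

At most a $2/m'$ fraction of $S_F$ is not typical for $o_F-c_F$. For uniform $\xi$, the point $p_F(\xi)$ is uniform in $S_F$. Since $2k/m'<1$, there is a $\xi$ for which every $p_F(\xi)$ is typical for $o_F-c_F$. By Lemma~\ref{lem:geom}(2), the ball around $o_F$ then lies within $2+2\alpha$ of $p_F(\xi)$. The points appended from $P_0$ lie outside these $|\cF|$ balls, and no two of them lie in the same optimal ball. The scan therefore ends with at most $k$ centers, which proves completeness.
\end{proof}

\subsection{Running time and memory complexity}

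\begin{theorem}\label{thm:act-time}
Each update and each query takes $(k\log n/\eps)^{O(1/\eps^{12})}D\log\Delta$ steps in the worst case. The memory usage is at most $O(n)$ times this bound.
\end{theorem}

\begin{proof}
Put $K=kL/\theta$. Then $T,m\le K^{O(1)}$, and $1/\beta,m'\le K^{O(1/\theta^2)}$, and $1/\beta',\kappa\le K^{O(1/\theta^4)}$. A job makes at most $T(8/\beta+k+1)$ calls to $\Group$, each taking $K^{O(1/\theta^6)}Dw$ steps. Its other work, and the work of a query for one guess, is at most $K^{O(1/\theta^4)}Dw$.

To find a piece with no deleted point in constant time, each fine group keeps such pieces in a doubly linked list. When the job links a piece, it checks within the same slice that its points are active, and gives each of them a pointer to the piece. A deletion unlinks the pieces that contain the deleted point. There is at most one in each of the $O(LTk)$ stored fine groups of a guess.

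The time bound follows from Lemma~\ref{lem:schedule}, since $\theta=\Theta(\eps^2)$. Each stored job occupies no more memory than its running time, and $\sum_\ell2^\ell=O(n)$, which gives the memory bound.
\end{proof}

The algorithm can be run without coordinates. We say that $(\cM,d)$ has \emph{negative type} if $(\cM,\sqrt d)$ embeds isometrically in a Hilbert space. Examples are $\ell_1$, the Hamming and Jaccard distances, and tree metrics.

\begin{corollary}\label{cor:neg}
Suppose that $(\cM,d^{\,a})$ embeds isometrically in a Hilbert space, for a known $a\in[1/2,1]$. Given an oracle for distances between points inserted so far, there is a deterministic fully dynamic $(2^{1/a}+\eps)$-approximation algorithm with active centers and worst-case update and query time $(k\log n/\eps)^{O(1/\eps^{12})}\log\Delta$. The ratio is $4+\eps$ for metrics of negative type, and $4^{1/p}+\eps$ for $\ell_p$ with $1\le p\le2$.
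\end{corollary}

\subsection{Comparison with related work}

The first algorithm of \cite{lifetimes} is deterministic, returns active centers and has ratio $2+\eps$. On Euclidean data, Theorems~\ref{thm:act-apx} and~\ref{thm:act-time} give the same three guarantees with no information about deletions, and with a worst-case time bound. When lifetimes are available, that algorithm remains preferable: it takes $\widetilde O(k/\eps)$ amortized time and works in every metric.

Compared with the Euclidean algorithm of \cite{banihashem}, we lower the ratio from $4+\eps$ to $2+\eps$ and remove the randomness, at the price of a much larger polynomial. Corollary~\ref{cor:neg} also shows that the lower bound of \cite{bateni} cannot be realized by metrics of negative type, even in the oracle model in which it is proved.

\section{A faster randomized algorithm}\label{sec:rand}

The large exponents above come from choosing centers deterministically. With random choices, running many copies is enough, and no geometry is needed. Let $\cM$ be any finite metric space, fixed in advance, whose distances can be evaluated at unit cost. For instance, $\cM$ may be the set of all representable inputs, so that $\log_2|\cM|$ is the number of bits of a point. The adversary knows the metric and sees every random bit once it is drawn. The centers will be points that have been inserted, but that may have been deleted since.

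Let $N$ bound the number of updates, and let $\delta\in(0,1)$. Set
\[
\sigma=\lceil k\log_2|\cM|+\log_2(N|\Gamma|/\delta)\rceil,\qquad T=L\sigma,\qquad\kappa=128kL .
\]

\paragraph{Update and query procedures}
Run $T$ copies of the algorithm of Section~\ref{sec:free}, with this value of $\kappa$. In Step~2, instead of calling $\Group$, draw the new center uniformly from $U$. A guess produces a solution if one of its copies does.

\begin{theorem}\label{thm:rand}
Against any adaptive adversary, with probability at least $1-\delta$, every query returns at most $k$ points of $\cM$ whose radius is at most $(2+\eps)r_k^*(X_t)$. Each update and each query takes $O(k^2\sigma\log^3n\log\Delta/\eps)=\widetilde O(k^3\log|\cM|/\eps)$ steps in the worst case.
\end{theorem}

\begin{proof}
A job takes $O(Tk\kappa w)$ steps over all copies, so Lemma~\ref{lem:schedule} gives the time bound. Soundness holds as in Theorem~\ref{thm:free-apx}.

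Fix a job and a tuple $Z\in\cM^k$, and let $B_Z$ be the union of the unit balls around its entries. Call a draw \emph{bad for} $Z$ if $|U\setminus B_Z|\le4w$ at that moment, and yet the drawn point lies outside $B_Z$. Since $|U|>\kappa w/4$, each draw is bad with probability at most $16/\kappa=1/(8kL)$, conditionally on the past. The job makes at most $Tk$ draws over all copies. The probability that at least $\sigma$ of them are bad is therefore at most
\[
\binom{Tk}{\sigma}(8kL)^{-\sigma}\le(e/8)^\sigma\le2^{-\sigma}.
\]
There are at most $N|\Gamma|$ nonempty jobs of positive level, and $|\cM|^k$ tuples. So, with probability at least $1-\delta$, every job makes fewer than $\sigma$ bad draws for every $Z$.

Assume this event. For a query and a feasible guess, let $Z$ list the centers of the optimal balls. The current jobs made fewer than $L\sigma=T$ draws that are bad for $Z$, so some copy made none. By Lemma~\ref{lem:schedule}, $|U\setminus B_Z|<4w$ at every draw of a current job. Hence each center drawn for this copy lies in an optimal ball, and covers all of that ball. Since it was drawn from $U$, no earlier center is matched to the same ball. If $k$ balls are matched, then $|U|<4w\le\kappa w/4$, so the copy does not fail. The final scan ends with at most $k$ centers, as in Theorem~\ref{thm:free-apx}.
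\end{proof}

\section{Conclusions}\label{sec:concl}

We showed that fully dynamic Euclidean $k$-center admits a deterministic $(2+\eps)$-approximation whose update time, for fixed $\eps$, is linear in the dimension and polynomial in $k$ and $\log n$. The role of a long-lived point is taken over by an approximate mode, which remains a valid center after many arbitrary deletions. The main open question is whether a deterministic algorithm can achieve this ratio with a polynomial whose degree does not depend on $\eps$. It would also be interesting to find the best deterministic ratio in $\ell_1$, and in $\ell_p$ for $p>2$.

\appendix

\section{Limitations and future work}

The deterministic algorithms establish what is possible, but their exponents, which we have not optimized, are far too large for practical use. The randomized algorithm is much faster, but its centers need not be active. All three algorithms store the whole active set, assume known bounds on $n$ and on the distances, and may change all $k$ centers in one update. Removing the dependence on $\Delta$ and bounding the recourse are left open.

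\section{Omitted proofs}

\subsection{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
Consider a job of level $\ell<L$ that starts at time $s$, and let $w=2^\ell$. Its parent ran for $2w$ updates and was completed fewer than $2w$ updates before $s$. So it started fewer than $4w$ updates before $s$. The pool thus has at most $\kappa(2w)/4+4w\le\kappa w$ points. At level $L$, it has at most $n\le w$ points.

Let $s_\ell$ be the starting time of $J_\ell$, and let $s_0=t$. By the above, $t-s_\ell<\sum_{j=0}^{\ell-1}4\cdot2^j<4\cdot2^\ell$. Since $P_\ell\subseteq X_{s_\ell}$, item~1 follows.

For item~2, let $z\in X_t$. If $z$ was inserted by time $s_L$, then $z\in P_L$. Otherwise, it was inserted in some interval $(s_{\ell+1},s_\ell]$, and $z\in P_\ell$. Now take the smallest $\ell$ with $z\in P_\ell$. If $\ell>0$, then $z\notin R_\ell$, for otherwise $z$ would belong to $P_{\ell-1}$.

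The same geometric sum shows that, $4\cdot2^\ell$ updates after it starts, a job of level $\ell$ is no longer an ancestor of a query or of a running job. It can then be discarded gradually, at no greater cost than that of running it.

We record the insertion and deletion time of each stored point, and keep the last $O(n)$ insertions in order. A pool of level $\ell<L$ can then be assembled in $O(\kappa w)$ steps, as the first part of its job. A pool of level $L$ is assembled in $O(w)$ steps from the previous pool of level $L$ and the insertions since. One job per level is running at any time, and it performs $O(\tau)$ steps per update.
\end{proof}

\subsection{Proofs for Section~\ref{sec:free}}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
The Gaussian kernel is positive definite \cite{schoenberg}. That is, there is a map $\varphi$ from $\R^D$ to a Hilbert space with $\ip{\varphi(x)}{\varphi(y)}=e^{-\lambda\|x-y\|^2}$. In particular, $\|\varphi(x)\|=1$ and $\|\varphi(x)-\varphi(y)\|^2\le2$. Let $\bar\varphi_A$ be the mean of $\varphi$ over a set $A$. Since $f_A(y)=\ip{\bar\varphi_A}{\varphi(y)}$, it suffices to ensure $\|\bar\varphi_S-\bar\varphi_Q\|\le\eta$ for every block $S$.

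Let $B$ be the least power of two with $B\ge(2\log_2|Q|/\eta)^2$. To halve a set $A$ whose size is a power of two, cut it into chunks of size $a=\min\{|A|,B\}$, and pair up the points of each chunk. Process the pairs of a chunk in turn. Order each pair as $(x,x')$ so that $\varphi(x)-\varphi(x')$ has nonpositive inner product with the sum of the differences of the earlier pairs of the chunk. This takes $O(a)$ kernel evaluations per pair. The final sum of the chunk has squared norm at most $2\cdot a/2=a$.

Let $A_1$ consist of the first points of all pairs, and $A_2$ of the second points. Then, for $i=1,2$,
\[
\|\bar\varphi_{A_i}-\bar\varphi_A\|
=\frac1{|A|}\Bigl\|\sum_{x\in A_1}\varphi(x)-\sum_{x\in A_2}\varphi(x)\Bigr\|
\le\frac1{\sqrt a}\le\frac1{\sqrt B}+\frac1{\sqrt{|A|}} .
\]
Starting from $Q$, halve both parts recursively until all parts have size $b$. For each block, the errors add up to at most
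\[
\frac{\log_2|Q|}{\sqrt B}+\sum_{i\ge1}\frac1{\sqrt{2^ib}}\le\frac\eta2+\frac{2.5}{\sqrt b}\le\eta .
\]
Each of the at most $\log_2|Q|$ rounds takes $O(D|Q|B)$ steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
Let $M=f_S(y)$, and let $x$ be a random point of $S$ with probabilities $e^{-\lambda\|x-y\|^2}/(|S|M)$. Put $\mu=\E x$ and $V=\E\|x-\mu\|^2\le\E\|x-y\|^2$. By Jensen's inequality,
\[
\lambda V\le\ln\E\,e^{\lambda\|x-y\|^2}=\ln(1/M).
\]
The average of $h$ independent copies of $x$ has expected squared distance $V/h$ from $\mu$. So some average $c$ of $h$ points of $S$ satisfies $\|c-\mu\|^2\le V/h$. Using Jensen's inequality again, together with $\E\|x-c\|^2=V+\|c-\mu\|^2$, we obtain
\[
f_S(c)=M\,\E\,e^{\lambda\|x-y\|^2-\lambda\|x-c\|^2}\ge Me^{-\lambda\|c-\mu\|^2}\ge Me^{-\lambda V/h}\ge M^{1+1/h}.\qedhere
\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:act}}

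\begin{proof}[Proof of Corollary~\ref{cor:neg}]
Run the algorithm of Section~\ref{sec:act}, with accuracy $\eps/5$, on the images of the points in the Hilbert space. Up to any given query, the inserted points and the optimal centers span a finite-dimensional space, so the analysis applies.

The embedding is never computed. The algorithm evaluates only inner products of differences between input points and group centers. Each center is an average of $O(1/\theta^2)$ input points, and is stored as that list. By bilinearity and the identity
\[
2\ip{x-x'}{y-y'}=\|x-y'\|^2+\|x'-y\|^2-\|x-y\|^2-\|x'-y'\|^2,
\]
each such inner product takes $O(1/\theta^4)$ oracle calls. This replaces the factor $D$ in Theorem~\ref{thm:act-time}.

The optimal radius of the embedded active set is at most $r_k^*(X_t)^a$. The returned set $C\subseteq X_t$ therefore satisfies $r_C(X_t)\le(2+\eps/5)^{1/a}r_k^*(X_t)\le(2^{1/a}+\eps)r_k^*(X_t)$. Negative type is the case $a=1/2$. For $1\le p\le2$, the distance $\|x-y\|_p^{p/2}$ embeds isometrically in a Hilbert space \cite{schoenberg}, which is the case $a=p/2$.
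\end{proof}

\end{document}
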